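\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Transcendence type on analytic manifolds]{Transcendence measures
and the transcendence type of points on analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transcendence type of almost every point of a
connected real or complex analytic submanifold of $\C^n$. It is the
larger of $n+1$ and the type of the manifold itself. This tells exactly
when Chudnovsky's conjecture, proved by Amoroso and Mikhailov for
independent variables, holds on a manifold. On curves, the exceptional
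set has Hausdorff dimension zero.

When the transcendence measure of the manifold grows slowly, as it does
for the graphs of the Riemann $\zeta$-function and of the Gamma function,
our estimates have the best possible order in both the degree and the
height. From them we also find the order of approximation by algebraic
points.
\end{abstract}
\maketitle

\section{Introduction}

Lower bounds for integer polynomials at typical points have been studied
since Mahler's classification of numbers. When the degree varies, they
are expressed by the transcendence type. For a nonzero
$P\in\Z[X_1,\dots,X_n]$, let $L(P)$ be the sum of the moduli of its
coefficients, and let
$$d(P)=\max\{1,\deg P\},\qquad t(P)=d(P)+\log L(P).$$
The {\it transcendence type} $\tau(\theta)$ of $\theta\in\C^n$ is the
infimum of those $\tau\ge1$ for which
$\log|P(\theta)|\ge-Ct(P)^\tau$ with $C$ independent of $P$. It is
infinite if there is no such $\tau$.

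The box principle gives $\tau(\theta)\ge n+1$. Nesterenko \cite{N} showed
that $\tau(\theta)\le n+2$ almost everywhere, and Chudnovsky \cite{C}
conjectured that the right exponent is $n+1$. This was proved by Amoroso
\cite{A} in $\C^n$ and by Mikhailov \cite{M} in $\R^n$.

A second line of work deals with points confined to a manifold.
Kleinbock and Margulis \cite{KM} proved Sprind\v zuk's conjecture on
approximation on analytic manifolds. Later Kleinbock \cite{K} showed that
Diophantine properties of this kind hold either almost everywhere on such
a manifold or nowhere on it. These theorems apply to polynomials of a
fixed degree. They leave open the problem which we solve here:
{\it what is the transcendence type of almost every point of an analytic
manifold, and when is it $n+1$?}

The closest result known to us is due to Gasbarri \cite{G1}, \cite{G2}.
On a holomorphic curve, an inequality of this kind with {\it some} finite
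exponent holds almost everywhere or nowhere. The exponent is not
preserved in this statement, and we know of no transcendental curve for
which the generic type had been computed. The difficulty is that there
are about $\exp(t^{n+1})$ polynomials with $t(P)\le t$, and a polynomial
may vanish to order about $t^n$ along a curve. So Cartan's lemma, applied
to each polynomial separately, leads at best to the exponent $2n+1$.

Our starting point is the work of Coman and Poletsky \cite{CP}. Let
$\Omega\subset\C^m$ be a domain, let $U\subset\Omega$ be a closed
polydisk, and let $\varphi:\Omega\to\C^n$ be holomorphic. Following them,
we define the {\it transcendence measure}
$$E_d(\varphi)=\sup\{\|P\|_{\Delta^n}:\ P\in\C[X],\ \deg P\le d,\
\|P\circ\varphi\|_U\le1\}$$
and put $e_d(\varphi)=\log^+E_d(\varphi)$. The norms are uniform, and
$\Delta^n$ is the closed unit polydisk. For graphs of entire functions,
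they bound $e_d$ by the Ahlfors theory of covering surfaces. They turn
this bound into doubling inequalities and zero estimates, which they
apply to auxiliary polynomials with integer coefficients. Their goal was
to study algebraic values. We run the same scheme on polydisks of all
small radii to study transcendental values.

The {\it type} $\tau(\varphi)$ of the map $\varphi$ is defined like
$\tau(\theta)$, with $\|P\circ\varphi\|_U$ in place of $|P(\theta)|$. We
will see that it does not depend on $U$. A nonzero integer polynomial has
$\|P\|_{\Delta^n}\ge1$, so $e_d(\varphi)=O(d^\tau)$ implies
$\tau(\varphi)\le\tau$ when $\tau\ge1$.

A {\it Frostman measure} is a compactly supported probability measure on
$\C$ which gives mass $O(r^s)$ to all disks of radius $r$, for some $s>0$.
We call a subset of $\C^m$ {\it negligible} if it lies in a Borel set
which is null for every product of $m$ Frostman measures. Such a set is
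Lebesgue null in $\C^m$, and its real part is Lebesgue null in $\R^m$,
where by the real part we mean the intersection with $\R^m$. When $m=1$ it
has Hausdorff dimension zero, by Frostman's lemma.

\begin{Theorem}\label{T:type}
Let $\varphi:\Omega\to\C^n$ be holomorphic. Then
$$\tau(\varphi(z))\ge\max\{n+1,\tau(\varphi)\}$$
for every $z\in\Omega$, and equality holds outside a negligible set.
\end{Theorem}

Real analytic charts extend holomorphically. Hence on a connected real or
complex analytic submanifold of $\C^n$, almost every point has the least
type which occurs on that manifold. In particular, if one point has type
$n+1$, then almost every point does.

A bound on the transcendence measure gives a more precise conclusion.

\begin{Theorem}\label{T:measure}
Suppose that $e_d(\varphi)=O(d^{n+1}/\log\log d)$. For every $z$ outside
a negligible set, the point $\theta=\varphi(z)$ satisfies
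\begin{equation}\label{e:main}
\log|P(\theta)|\ge-C\,d(P)^n\,t(P)
\end{equation}
for all nonzero $P\in\Z[X_1,\dots,X_n]$, with $C$ independent of $P$.
\end{Theorem}

By Lemma \ref{L:box} below, only the constant in (\ref{e:main}) can be
improved, whatever $\theta$ is. When $\varphi$ is the identity we recover
the theorems of Amoroso and Mikhailov. In Section \ref{S:special} we
combine our results with the estimates of \cite{CP} and obtain:

\begin{Theorem}\label{T:entire}
Let $f$ be an entire function of finite order $\rho$ and lower order
$\lambda>0$. For all $z$ outside a set of Hausdorff dimension zero,
$$3\le\tau(z,f(z))\le\max\{3,1+\rho/\lambda\}.$$
If $\rho<2\lambda$, then $(z,f(z))$ satisfies (\ref{e:main}) with $n=2$
outside such a set. The same is true of $(z,\zeta(z))$ and
$(z,\Gamma(z))$.
\end{Theorem}

In Section \ref{S:approx} we turn to approximation by algebraic points.
For $\alpha\in\overline\Q^{\,n}$, let $\delta(\alpha)=[\Q(\alpha):\Q]$,
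and let $h(\alpha)$ be the absolute logarithmic Weil height of
$(1:\alpha)$.

\begin{Theorem}\label{T:approx}
Suppose that $\theta\in\C^n$ satisfies (\ref{e:main}). Let $r(\delta,h)$
be the distance from $\theta$ to the set of algebraic points with
$\delta(\alpha)\le\delta$ and $h(\alpha)\le h$. There is $C\ge1$ such that
$$C^{-1}\delta^{1+1/n}h\le-\log r(\delta,h)\le C\delta^{1+1/n}h
\qquad\text{for all }\delta,h\ge C.$$
\end{Theorem}

The approximation conjectures of Laurent and Roy and of Philippon predict
this order of approximation at every point, for suitable pairs
$(\delta,h)$ (see \cite{P2} and \cite[Ch.~15]{W}). We obtain it for all
large pairs, but only at the points which satisfy (\ref{e:main}).

Theorems \ref{T:type} and \ref{T:measure} are proved in Sections
\ref{S:local}--\ref{S:type}. We do not try to control all polynomials at
once. In Section \ref{S:small} we show that at almost every point there
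is, in each large size, {\it one} polynomial whose value is neither much
larger nor much smaller than the box principle predicts. The stopping
argument used there is in the spirit of Sprind\v zuk's method and of
\cite{KM}. In Section \ref{S:point} we deduce from this a lower bound for
all polynomials. Deductions of this kind come from Philippon's criterion
\cite{P1} and its quantitative form \cite{J}. We need a version with
weighted degrees, and we prove it by counting, without elimination theory.

Binyamini, Hirata-Kohno, Kawashima and Salant \cite{BHKS} also combine
two-sided estimates on a curve with Philippon's criterion. Their
polynomials are small along the whole curve. They use them to cover, by
few small disks, the points of a trajectory which lie on varieties over
$\Q$ of dimension less than $\sqrt n-1$.

\section{Local estimates for holomorphic functions}\label{S:local}

We use the maximum norm on $\C^m$. We write $\Delta(a,r)$ for the closed
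polydisk with center $a$ and radius $r$, and $K_r$ for the closed
$r$-neighborhood of a compact set $K$. The letter $C$ denotes positive
constants which may change from line to line. We let
$$\ell(t)=\log\log(t+16).$$
For $t\ge0$ we have $\ell(t)\ge1$, and $t/\ell(t)$ is increasing.

The first lemma is a standard consequence of the three circles theorem.

\begin{Lemma}\label{L:three}
Let $K\subset\Omega$ be compact. There are $\eta\in(0,1/4]$, a compact
set $K'\subset\Omega$ containing $U\cup K_{2\eta}$, and a constant $C$
with the following property: If $F$ is holomorphic on $\Omega$ and
$|F|\le1$ on $K'$, then
$$\log\|F\|_{\Delta(a,r)}\ge C\log(1/r)\,\log\|F\|_U,\qquad
a\in K,\ 0<r\le\eta.$$
\end{Lemma}

\begin{proof}
Take a connected compact set $Y\subset\Omega$ containing $K\cup U$, and
$\eta\le1/4$ such that $K'=Y_{4\eta}\subset\Omega$. Assume
$F\not\equiv0$. For $a\in Y$, the function
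$u(a,r)=-\log\|F\|_{\Delta(a,r)}$ is non-negative and concave in $\log r$
for $r\le4\eta$. Hence
$$u(a,r)\le\log_2(4\eta/r)\,u(a,2\eta),\qquad0<r\le2\eta.$$
If $a,b\in Y$ and $|a-b|\le\eta$, this gives
$u(a,2\eta)\le u(b,\eta)\le2u(b,2\eta)$. Any two points of $Y$ are joined
by a bounded number of such steps. Ending at a point of $U$ where
$|F|=\|F\|_U$, we get $u(a,2\eta)\le-C\log\|F\|_U$, and the lemma follows.
\end{proof}

As in \cite{CP}, the transcendence measure now controls polynomials on
smaller disks.

\begin{Corollary}\label{C:local}
There is a constant $C$ such that for every nonzero
$P\in\Z[X_1,\dots,X_n]$, with $d=d(P)$, and for all $a\in K$ and
$0<r\le\eta$,
\begin{align}
\log\|P\circ\varphi\|_{\Delta(a,r)}&\ge
-C\Big(t(P)+\log^+\frac1{\|P\circ\varphi\|_U}\Big)\log\frac1r\,,
\label{e:loc1}\\
\log\|P\circ\varphi\|_{\Delta(a,r)}&\ge
-C\big(d+e_d(\varphi)\big)\log\frac1r\,.\label{e:loc2}
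\end{align}
\end{Corollary}

\begin{proof}
Let $R\ge1$ bound $|\varphi|$ on $K'$, and let $Y=\|P\|_{\Delta^n}$, so
that $1\le Y\le L(P)$. By the Bernstein--Walsh inequality,
$F=P\circ\varphi/(YR^d)$ is bounded by $1$ on $K'$. The number
$-\log\|F\|_U$ is at most $Ct(P)+\log^+(1/\|P\circ\varphi\|_U)$, and it is
also at most $d\log R+e_d(\varphi)$. Since $|P\circ\varphi|\ge|F|$, both
estimates follow from Lemma \ref{L:three}.
\end{proof}

By (\ref{e:loc1}), $\tau(\varphi)$ does not depend on $U$. Choosing $U$
so that it contains $z$, we obtain
\begin{equation}\label{e:easy}
\tau(\varphi(z))\ge\tau(\varphi),\qquad z\in\Omega.
\end{equation}

Next we need a form of Cartan's lemma. Its point is that a fixed factor
in the exponent makes the exceptional set smaller than any given power of
the radius.

\begin{Lemma}\label{L:cartan}
Let $\mu$ be a product of $m$ Frostman measures, let $0<\eta\le1/4$ and
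let $b>0$. There are constants $B\ge1$ and $C$ with the following
property: Suppose that $F$ is holomorphic near $\Delta(a,\eta)$, that
$|F|\le1$ on this polydisk, and that $|F(a)|\ge e^{-S}$, $S>0$. Then
$$\mu\{z\in\Delta(a,r):\ |F(z)|<e^{-BS}\}\le Cr^b,\qquad0<r\le\eta^4.$$
\end{Lemma}

\begin{proof}
Fix an exponent $s>0$ which works for all factors of $\mu$. Assume at
first that $m=1$. Let $a_1,\dots,a_p$ be the zeros of $F$ in
$\Delta(a,\sqrt r)$, counted with multiplicity. Since
$\eta/\sqrt r\ge r^{-1/4}$, Jensen's formula gives
$$p\log(1/r)\le4S.$$
Divide $F$ by the Blaschke product of $\Delta(a,\eta)$ with these zeros.
The quotient $G$ has no zeros in $\Delta(a,\sqrt r)$, and it satisfies
$|G|\le1$ and $|G(a)|\ge e^{-S}$. As $\sqrt r\ge2r$, Harnack's inequality
gives $|G|\ge e^{-3S}$ on $\Delta(a,r)$. The $j$-th Blaschke factor has
modulus at least $|z-a_j|/(2\eta)\ge|z-a_j|$. Thus
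$$|F(z)|\ge e^{-3S}\prod_{j=1}^p|z-a_j|,\qquad z\in\Delta(a,r).$$
If $p=0$ we are done. Otherwise, the inequality between the arithmetic
and geometric means shows that
$$\int\prod_{j=1}^p|z-a_j|^{-s/(2p)}\,d\mu\le
\sup_{c\in\C}\int|z-c|^{-s/2}\,d\mu<\infty.$$
So outside a set of measure at most $Cr^b$ we have
$\prod|z-a_j|\ge r^{2bp/s}\ge e^{-8bS/s}$. The lemma holds with
$B_1=3+8b/s$.

For general $m$, let $z^{(j)}=(z_1,\dots,z_j,a_{j+1},\dots,a_m)$. If
$|F(z)|<\exp(-B_1^mS)$, then for some $j\in\{1,\dots,m\}$
$$|F(z^{(j-1)})|\ge\exp(-B_1^{j-1}S),\qquad
|F(z^{(j)})|<\exp(-B_1^jS).$$
By the case $m=1$ in the variable $z_j$ and by Fubini's theorem, this
happens on a subset of $\Delta(a,r)$ of measure at most $Cr^b$. We take
$B=B_1^m$.
\end{proof}

\section{Polynomials with prescribed small values}\label{S:small}

The following lemma turns an upper bound at every point into a two-sided
bound at most points. The size of the family $\mathcal F$ plays no role,
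because we use only one function for each dyadic cube.

\begin{Lemma}\label{L:select}
Let $K\subset\C^m$ be compact, let $0<\eta\le1/4$, $A\ge1$, and let $\mu$
be a product of Frostman measures. There are constants $\kappa\ge1$, $C$
and a positive integer $k_1$ with the following property: Let $S>0$, let
$k_0\ge k_1$ be an integer, and let $\mathcal F$ be a family of functions
holomorphic near $K_{2\eta}$ and bounded on $K_{2\eta}$ by $e^{AS}$.
Suppose that for every $z\in K$ there is $F\in\mathcal F$ with
\begin{equation}\label{e:hyp}
|F(z)|<e^{-S},\qquad\|F\|_{\Delta(z,2^{-k_0})}\ge e^{-AS}.
\end{equation}
Then for every $z\in K$ outside a set of measure at most $C2^{-k_0}$
there is $F\in\mathcal F$ with
$$e^{-\kappa S}\le|F(z)|\le e^{-S}.$$
\end{Lemma}

\begin{proof}
Choose $k_1$ so that $2^{2-k_1}\le\eta^4$. We consider the half-open
dyadic cubes $J\subset\R^{2m}=\C^m$ of side $2^{-k}$, $k\ge k_0$, which
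meet $K$. We call $J$ {\it marked} if there are $F\in\mathcal F$ and a
point $a$ such that
$$J\subset\Delta(a,2^{2-k}),\qquad\sup_J|F|\le e^{-S},\qquad
|F(a)|\ge e^{-AS}.$$

We claim that every $z\in K$ lies in a marked cube. Take $F$ as in
(\ref{e:hyp}). Let $k\ge k_0$ be the least integer such that
$|F|\le e^{-S}$ on the cube $J$ of side $2^{-k}$ containing $z$. If
$k>k_0$, the parent of $J$ contains a point $a$ with $|F(a)|>e^{-S}$. If
$k=k_0$, then (\ref{e:hyp}) provides $a\in\Delta(z,2^{-k})$ with
$|F(a)|\ge e^{-AS}$. In both cases $J\subset\Delta(a,2^{2-k})$, and the
claim is proved.

For each marked cube $J$ fix one pair $F_J,a_J$ as above. Note that
$\Delta(a_J,\eta)\subset K_{2\eta}$. We apply Lemma \ref{L:cartan} to
$e^{-AS}F_J$, with $2AS$ in place of $S$, $r=2^{2-k}$ and $b=2m+1$. With
$\kappa=2AB$ we get
$$\mu\{z\in J:\ |F_J(z)|<e^{-\kappa S}\}\le C2^{-(2m+1)k}.$$
At most $C2^{2mk}$ cubes of side $2^{-k}$ meet $K$. Hence the union of
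all these sets has measure at most $C2^{-k_0}$. If $z\in K$ is outside
this union and $J$ is a marked cube containing $z$, then $F_J$ is the
required function.
\end{proof}

To reach types larger than $n+1$ we will add auxiliary variables. We fix
$N\ge n$ and weights $w_1,\dots,w_N\in(0,1]$ with $w_1=\dots=w_n=1$, and
we let $\nu=w_1+\dots+w_N$. A {\it level} is a pair $(D,T)$ of powers of
$2$ with $2\le D\le T$. For a level we put $S=S(D,T)=D^\nu T/5$ and
$$\mathcal P(D,T)=\{Q\in\Z[X_1,\dots,X_N]:\
\deg_{X_j}Q\le D^{w_j}\text{ for all }j,\ L(Q)\le e^T\}.$$

\begin{Lemma}\label{L:box}
For every $R\ge1$ there is $D_0$ such that, if $(D,T)$ is a level with
$D\ge D_0$ and $\theta\in\C^N$, $|\theta|\le R$, then
$|Q(\theta)|<e^{-S}$ for some nonzero $Q\in\mathcal P(D,T)$.
\end{Lemma}

\begin{proof}
For large $D$, the number $M$ of allowed monomials satisfies
$D^\nu\le M\le(D+1)^N\le e^{T/2}$. There are at least $e^{MT/2}$
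combinations of them with integer coefficients in $[0,e^{T/2}]$. Their
values at $\theta$ lie in a disk of radius $e^TR^{ND}\le e^{CT}$.
Comparing areas, we find two of them whose values differ by at most
$4\exp(CT-MT/4)$. This is less than $e^{-S}$ when $D$ is large, and we
let $Q$ be their difference.
\end{proof}

We say that a level is {\it $\kappa$-good} for $\theta\in\C^N$ if there is
$Q\in\mathcal P(D,T)$ with
$$e^{-\kappa S}\le|Q(\theta)|\le e^{-S}.$$
Let $\Phi$ be a holomorphic map from a domain into $\C^N$, let $K$ be a
compact subset of this domain, and let $\eta$ be given by Lemma
\ref{L:three}. We call a level {\it $A$-admissible} if
\begin{equation}\label{e:adm}
\log\|Q\circ\Phi\|_{\Delta(a,r)}\ge-\frac{AS}{\ell(T)}\,\log\frac1r
\end{equation}
for all nonzero $Q\in\mathcal P(D,T)$, all $a\in K$ and $0<r\le\eta$.

\begin{Proposition}\label{P:good}
Fix $\Phi$, $K$, $A$ and a product $\mu$ of Frostman measures. There is
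$\kappa\ge1$ such that for $\mu$-almost every $z\in K$, all
$A$-admissible levels with $D$ sufficiently large, depending on $z$, are
$\kappa$-good for $\Phi(z)$.
\end{Proposition}

\begin{proof}
Let $(D,T)$ be an $A$-admissible level with $D$ large, and write $T=2^j$.
Put $k_0=\lceil3\log_2j\rceil$, so that $k_0\le C\ell(T)$. Let
$\mathcal F$ consist of the functions $Q\circ\Phi$ with
$Q\in\mathcal P(D,T)$, $Q\ne0$. They are bounded on $K_{2\eta}$ by
$e^{CT}\le e^{5CS}$. By Lemma \ref{L:box} and (\ref{e:adm}), the
hypotheses of Lemma \ref{L:select} hold, with a constant in place of $A$
which does not depend on the level. Moreover, $k_0\ge k_1$ once $D$ is
large.

Hence there is $\kappa$, independent of the level, such that $(D,T)$ is
$\kappa$-good for $\Phi(z)$ outside a subset of $K$ of measure at most
$Cj^{-3}$. There are $j$ levels with $T=2^j$, and $\sum j^{-2}<\infty$.
The proposition follows from the Borel--Cantelli lemma.
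\end{proof}

\section{General estimates at a point}\label{S:point}

In this section we fix $\theta\in\C^N$, $\kappa\ge1$, and a power of two
$D_*\ge2$. All constants depend only on these data and on the weights. We
call a level $(D,T)$ {\it complete} if $D\ge D_*$ and all the levels
$$(2^{-i}D,2^{-i}T),\qquad0\le i\le I=\log_2(D/D_*),$$
are $\kappa$-good for $\theta$. Multiplying polynomials from these levels,
we can reach every order of magnitude down to $e^{-S}$.

\begin{Lemma}\label{L:fill}
There is $c\ge1$ with the following property: If $(D,T)$ is complete and
$0\le x\le S$, then there is $R_x\in\Z[X_1,\dots,X_N]$ such that
$$\deg_{X_j}R_x\le cD^{w_j},\qquad L(R_x)\le e^{cT},\qquad
\tfrac12e^{-x}\le|R_x(\theta)|\le e^{-x}.$$
\end{Lemma}

\begin{proof}
Choose $Q_i\in\mathcal P(2^{-i}D,2^{-i}T)$ so that
$\sigma_i=-\log|Q_i(\theta)|$ satisfies
$$2^{-i(\nu+1)}S\le\sigma_i\le\kappa2^{-i(\nu+1)}S.$$
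We divide $x$ by $\sigma_0$, the remainder by $\sigma_1$, and so on. This
gives
$$x=\sum_{i=0}^Ia_i\sigma_i+y,\qquad0\le y<\sigma_I,$$
with non-negative integers $a_0\le1$ and
$a_i\le\sigma_{i-1}/\sigma_i\le2^{\nu+1}\kappa$ for $i\ge1$. Let
$$b=\lfloor e^{\sigma_I-y}\rfloor,\qquad
R_x=b\,Q_I\prod_{i=0}^IQ_i^{a_i}.$$
Then $|R_x(\theta)|=be^{y-\sigma_I}e^{-x}$ lies between $e^{-x}/2$ and
$e^{-x}$. Since $L$ is submultiplicative and
$\log b\le\sigma_I\le\kappa D_*^\nu T$, we have
$$\deg_{X_j}R_x\le C\sum_{i\ge0}(2^{-i}D)^{w_j},\qquad
\log L(R_x)\le\kappa D_*^\nu T+C\sum_{i\ge0}2^{-i}T.$$
Both series are geometric, and the lemma follows.
\end{proof}

Sums of the $R_x$ form a large family of polynomials with separated
values at $\theta$. If $P(\theta)$ were too small, they would stay
distinct after the addition of multiples of $P$. The next proof shows that
there is no room for this.

\begin{Theorem}\label{T:crit}
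There are constants $c_1\ge1$ and $C$ with the following property: If
$(D,T)$ is complete, and $P\in\Z[X_1,\dots,X_n]$ is nonzero with
$c_1d(P)\le D$ and $c_1t(P)\le T$, then
$$\log|P(\theta)|\ge-CD^\nu T.$$
\end{Theorem}

\begin{proof}
Let $\mathcal Q$ be the set of all sums
$$\sum_{0\le k\le S/2}\epsilon_kR_{2k},\qquad\epsilon_k\in\{0,1\}.$$
If two choices of digits first differ at the index $k$, then the values of
the sums at $\theta$ differ by at least
\begin{equation}\label{e:sep}
e^{-2k}\Big(\frac12-\frac1{e^2-1}\Big)\ge\frac{e^{-S}}3\,.
\end{equation}
In particular, $|\mathcal Q|\ge2^{S/2}$.

Let $p_j=\lfloor cD^{w_j}\rfloor$ and $H=\lceil(S+1)e^{cT}\rceil$. Let
$\mathcal A$ be the set of integer polynomials of degree at most $p_j$ in
$X_j$, $1\le j\le N$, with coefficients in $[-H,H]$. Then
$\mathcal Q\subset\mathcal A$ and $|\mathcal A|=(2H+1)^M$, where
$M=\prod_j(p_j+1)$. Write $d=d(P)$, $t=t(P)$ and
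$$M'=\prod_{j\le n}(p_j+1+d)\prod_{j>n}(p_j+1).$$
As $d\le D\le T$ and $w_1=\dots=w_n=1$, there is $c_2\ge1$, independent of
$c_1$, such that
$$M'\le c_2D^\nu,\qquad M'-M\le c_2dD^{\nu-1},\qquad
\log(2H+1)\le c_2T.$$

Consider the map $(Q,G)\mapsto Q+PG$ on $\mathcal Q\times\mathcal A$. The
polynomials in its image involve a fixed set of $M'$ monomials, and their
coefficients are at most $2L(P)H$ in modulus. Since $2L(P)\le e^t$, the
image has at most $(e^t(2H+1))^{M'}$ elements. If the map were injective,
we would get
$$\frac{\log2}{10}\,D^\nu T\le\log|\mathcal Q|\le
M't+(M'-M)\log(2H+1)\le\frac{2c_2^2}{c_1}\,D^\nu T.$$
This is false for $c_1=30c_2^2$.

So there are distinct pairs with $Q+PG=Q'+PG'$. Since $P\ne0$, we have
$Q\ne Q'$. By (\ref{e:sep}),
$$\frac{e^{-S}}3\le|P(\theta)|\,|G(\theta)-G'(\theta)|\le
|P(\theta)|\,e^{CT},$$
and the proof is complete.
\end{proof}

\section{The transcendence type on manifolds}\label{S:type}

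We now show that a lower bound along the manifold passes to almost every
point, at the cost of the factor $\ell(t)$.

\begin{Theorem}\label{T:transfer}
Let $\tau\ge n+1$. Suppose that there is $A$ such that
$$\log\|P\circ\varphi\|_U\ge-A\,t(P)^\tau/\ell(t(P))$$
for all nonzero $P\in\Z[X_1,\dots,X_n]$. Then for every $z$ outside a
negligible set there is $C(z)$ such that, for all such $P$,
$$\log|P(\varphi(z))|\ge-C(z)\,t(P)^\tau.$$
\end{Theorem}

\begin{proof}
The set where the conclusion holds with a given constant is closed in
$\Omega$, so the exceptional set is Borel. It suffices to show that its
intersection with a compact set $K\subset\Omega$ is null for a given
product $\mu$ of Frostman measures.

Let $\nu=\tau-1$ and $N=\lceil\nu\rceil$. Take $w_j=1$ for $j<N$ and
$w_N=\nu-N+1$. Then $w_1=\dots=w_n=1$. Define
$$\Phi:\Omega\times\C^{N-n}\to\C^N,\qquad\Phi(z,y)=(\varphi(z),y),$$
where $y$ is absent if $N=n$.

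Let $Q\in\mathcal P(T,T)$ be nonzero. View it as a polynomial in the last
$N-n$ variables, and let $P\in\Z[X_1,\dots,X_n]$ be one of its nonzero
coefficients. Then $t(P)\le t(Q)\le(N+1)T$. By the Cauchy inequalities,
$$\log\|Q\circ\Phi\|_{U\times\Delta^{N-n}}\ge\log\|P\circ\varphi\|_U
\ge-CT^{\nu+1}/\ell(T).$$
We apply (\ref{e:loc1}) to $\Phi$ and the compact set
$K\times\Delta^{N-n}$. It shows that all levels $(T,T)$ are
$A'$-admissible, with one constant $A'$.

Let $\mu'$ be the product of $\mu$ and the normalized Lebesgue measure on
$\Delta^{N-n}$. By Proposition \ref{P:good}, for $\mu'$-almost every
$(z,y)\in K\times\Delta^{N-n}$ there is a power of two $D_*$ such that all
levels $(T,T)$ with $T\ge D_*$ are $\kappa$-good for $\Phi(z,y)$. Hence
they are all complete. Given $P$, let $T$ be the least power of $2$ with
$T\ge\max\{D_*,c_1t(P)\}$. Theorem \ref{T:crit} gives
$$\log|P(\varphi(z))|\ge-CT^{\nu+1}\ge-C(z,y)\,t(P)^\tau.$$
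By Fubini's theorem, such a $y$ exists for $\mu$-almost every $z\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:type}]
Lemma \ref{L:box}, with $N=n$ and $D=T$, shows that
$\tau(\theta)\ge n+1$ for all $\theta$. Together with (\ref{e:easy}), this
proves the inequality. If $\tau(\varphi)=\infty$ there is nothing more to
prove. Otherwise, Theorem \ref{T:transfer} applies to every rational
$\tau>\max\{n+1,\tau(\varphi)\}$, and a countable union of negligible sets
is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:measure}]
As before, the exceptional set is Borel, and we fix $K$ and $\mu$. We take
$N=\nu=n$ and $\Phi=\varphi$. The polynomials in $\mathcal P(D,T)$ have
degree at most $nD$. Since $t/\ell(t)$ is increasing,
$$nD+e_{nD}(\varphi)\le C\frac{D^{n+1}}{\ell(D)}\le
C\frac{D^nT}{\ell(T)}\,.$$
By (\ref{e:loc2}), all levels are $A$-admissible with one constant $A$.
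By Proposition \ref{P:good}, for $\mu$-almost every $z\in K$ there is a
power of two $D_*$ such that all levels with $D\ge D_*$ are $\kappa$-good
for $\varphi(z)$, and therefore complete.

Given $P$, let $D$ and $T$ be the least powers of $2$ with
$$D\ge\max\{D_*,c_1d(P)\},\qquad T\ge\max\{D_*,c_1t(P)\}.$$
Then $D\le T$, and Theorem \ref{T:crit} gives (\ref{e:main}).
\end{proof}

\section{Special classes of curves}\label{S:special}

Let $f$ be a transcendental entire function, let
$\varphi_f(z)=(z,f(z))$, and let $U$ be the closed unit disk. We write
$$m(R)=\max_{|z|=R}\log^+|f(z)|,\qquad
a(R)=\frac1\pi\int_{|z|\le R}\frac{|f'|^2}{(1+|f|^2)^2}\,dx\,dy.$$
The following estimate is the one obtained by Coman and Poletsky from the
theory of covering surfaces \cite[Lemma 4.1]{CP}.

\begin{Theorem}\label{T:CP}
There are constants $\Lambda>0$, $n_0$ and $R_0$, the last two depending
on $f$, such that
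$$e_d(\varphi_f)\le2d\,m(4R)\log R$$
whenever $R>R_0$ and $1\le d\le\frac12\Lambda a(R)-n_0$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{T:entire}]
The standard comparison of $m$ with the Ahlfors--Shimizu characteristic
(see \cite[Ch.~1]{H}) gives, for $R\ge2$,
$$m(R/2)\le3\int_0^R\frac{a(r)}r\,dr+C\le3a(R)\log R+C.$$
So for $0<\epsilon<\lambda$ and large $R$ we have
$a(R)\ge R^{\lambda-\epsilon}$ and $m(4R)\le R^{\rho+\epsilon}$. We take
$R=(4d/\Lambda)^{1/(\lambda-\epsilon)}$ in Theorem \ref{T:CP}, with $d$
large. Since $\epsilon$ is arbitrary,
$$e_d(\varphi_f)=O(d^\tau)\qquad\text{for every }\tau>1+\rho/\lambda.$$
Hence $\tau(\varphi_f)\le1+\rho/\lambda$, and the first statement follows
from Theorem \ref{T:type}. If $\rho<2\lambda$ we can take $\tau<3$, so
Theorem \ref{T:measure} applies.

The entire functions $(z-1)\zeta(z)$ and $1/\Gamma(z)$ have $m(R)$
comparable to $R\log R$, so $\rho=\lambda=1$ (for $\zeta$ see
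\cite[\S8]{CP}). Given a nonzero $P\in\Z[X,Y]$ with $d=d(P)$, consider the
nonzero integer polynomials
$$(X-1)^dP\big(X,Y/(X-1)\big),\qquad Y^dP(X,1/Y).$$
Their degrees are at most $2d$, and their sizes $t$ are at most $3t(P)$.
Their values at $(z,(z-1)\zeta(z))$ and at $(z,1/\Gamma(z))$ are
$(z-1)^dP(z,\zeta(z))$ and $\Gamma(z)^{-d}P(z,\Gamma(z))$. Therefore, away
from the poles, (\ref{e:main}) passes from the two entire functions to
$\zeta$ and $\Gamma$.
\end{proof}

\noindent{\bf Remark.} Some restriction on $\rho/\lambda$ is needed for
the type to be $3$. Let $q\ge4$ be an integer, $n_1=2$, $n_{j+1}=n_j^q$,
and consider the lacunary series $f(z)=\sum_j(z/n_j)^{n_j}$ from
\cite[\S7]{CP}. It has order $1$. Since $m(R)\ge n_j$ for $R\ge en_j$, its
lower order is at least $1/q$. The integer polynomials
$$P_j=n_j^{n_j}\Big(Y-\sum_{i\le j}(X/n_i)^{n_i}\Big)$$
satisfy $t(P_j)=O(n_j\log n_j)$ and
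$\log\|P_j\circ\varphi_f\|_U\le-n_j^q$ for large $j$. So every point of
the graph has type at least $q$, while Theorem \ref{T:entire} gives the
upper bound $q+1$ almost everywhere.

\medskip
The next corollary provides curves in every dimension. The estimate of
the coefficients in its proof is the classical one for exponential sums.

\begin{Corollary}\label{C:exp}
Let $\beta_1,\dots,\beta_n$ be algebraic numbers, linearly independent
over $\Q$. Then $(e^{\beta_1z},\dots,e^{\beta_nz})$ satisfies
(\ref{e:main}) for all $z$ outside a set of Hausdorff dimension zero.
\end{Corollary}

\begin{proof}
Let $P=\sum c_kX^k$ have degree at most $d$, where $d\ge2$. Suppose that
$F(z)=\sum c_ke^{(k\cdot\beta)z}$ is bounded by $1$ on the unit disk. The
sum runs over $M\le(d+1)^n$ indices, and $|F^{(j)}(0)|\le j!\le M^j$ for
$j<M$. Applying $\prod_{k'\ne k}(d/dz-k'\cdot\beta)$ to $F$ at $0$, we get
$$|c_k|\prod_{k'\ne k}|(k-k')\cdot\beta|\le(M+Cd)^M.$$
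By Liouville's inequality, each factor in the product is at least
$d^{-C}$. Thus $e_d=O(d^n\log d)$, and Theorem \ref{T:measure} applies.
\end{proof}

\section{Approximation by algebraic points}\label{S:approx}

We will use two known results. The first is Siegel's lemma, in the form
due to Bombieri and Vaaler \cite[Theorem 2.9.19]{BG}. Let $u\ne0$ be a
vector with $M$ coordinates in a number field of degree $\delta<M$. Then
there is a nonzero $x\in\Z^M$ with $x\cdot u=0$ and
$$\log|x|\le\frac\delta{M-\delta}\Big(h(u)+\frac12\log M\Big),$$
where $h(u)$ is the absolute logarithmic height of $u$ as a projective
point.

The second is the arithmetic Bezout inequality
\cite[Corollary 2.11]{KPS}. Let $F_1,\dots,F_n\in\Z[i][X_1,\dots,X_n]$
have degrees at most $p$ and coefficients of modulus at most $e^g$, where
$g\ge p\ge1$. Then their isolated common zeros are algebraic, there are at
most $p^n$ of them, and the sum of their heights is at most
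$C(n)p^{n-1}g$.

\begin{Lemma}\label{L:far}
Suppose that $\theta$ satisfies (\ref{e:main}). There is $C$ such that
$$-\log|\theta-\alpha|\le C\big(d^{n+1}+d\,\delta(\alpha)h(\alpha)\big)$$
for every $\alpha\in\overline\Q^{\,n}$ and every positive integer $d$ with
$d^n\ge2\delta(\alpha)$.
\end{Lemma}

\begin{proof}
We may assume that $|\theta-\alpha|\le1$. The vector of the $M=(d+1)^n$
monomials $\alpha^k$, $0\le k_j\le d$, has height at most $ndh(\alpha)$.
By Siegel's lemma there is a nonzero integer polynomial $P$ with
$P(\alpha)=0$ and
$$d(P)\le nd,\qquad
t(P)\le C\big(d+d^{1-n}\delta(\alpha)h(\alpha)\big).$$
Since $|P(\theta)|\le e^{Ct(P)}|\theta-\alpha|$, the lemma follows from
(\ref{e:main}).
\end{proof}

In the other direction, we use the polynomials of Lemma \ref{L:fill} to
write down equations with a solution near $\theta$.

\begin{Lemma}\label{L:near}
Suppose that $\theta$ satisfies (\ref{e:main}). There is $C$ such that for
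every level $(D,T)$ with $D$ sufficiently large there is
$\alpha\in\overline\Q^{\,n}$ with
$$\delta(\alpha)\le CD^n,\qquad h(\alpha)\le CT/D,\qquad
|\theta-\alpha|\le\exp(-D^nT/5).$$
\end{Lemma}

\begin{proof}
We take $N=\nu=n$. By Lemma \ref{L:box} and (\ref{e:main}), there are
$\kappa$ and $D_*$ such that all levels with $D\ge D_*$ are $\kappa$-good
for $\theta$, hence complete. Fix such a level, and let $R_x$ be as in
Lemma \ref{L:fill}.

Let $v_0\in\C$, $|v_0|\le1$. For integers $1\le k\le S$, let $\gamma_k$ be
a Gaussian integer nearest to $v_{k-1}/R_k(\theta)$, and let
$v_k=v_{k-1}-\gamma_kR_k(\theta)$. Then $|v_k|\le e^{-k}$ and
$|\gamma_k|\le2e+1<7$. So $G=\sum\gamma_kR_k$ satisfies
$$|G(\theta)-v_0|\le e^{1-S},\qquad\deg G\le ncD,\qquad
L(G)\le7Se^{cT}.$$
The last two bounds imply that $G$ has Lipschitz constant at most
$e^{c'T}$ on $\Delta(\theta,1)$, where $c'>0$ depends neither on $v_0$ nor
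on the level.

Let $q=\lceil6e^{c'T}\rceil$, and let $b_j$ be a Gaussian integer nearest
to $q\theta_j$. Let $G_j$ be the polynomial constructed above for
$v_0=q\theta_j-b_j$. The map $\Psi$ with components $(b_j+G_j)/q$ has
Lipschitz constant at most $1/2$ on $\Delta(\theta,1)$, and
$|\Psi(\theta)-\theta|\le e^{-S}/2$. Hence $\Psi$ has a fixed point
$\alpha\in\Delta(\theta,e^{-S})$, and no other fixed point in
$\Delta(\theta,1)$.

Thus $\alpha$ is an isolated solution of the system
$$qX_j-b_j-G_j(X)=0,\qquad1\le j\le n.$$
So are its conjugates over $\Q(i)$, and there are at least
$\delta(\alpha)/2$ of them. The Bezout inequality gives
$$\delta(\alpha)\le CD^n,\qquad\delta(\alpha)h(\alpha)\le CD^{n-1}T.$$

It remains to bound $\delta(\alpha)$ from below. Suppose that
$2\delta(\alpha)\le(\epsilon D)^n$, where $0<\epsilon<1$. Then
$\epsilon D\ge1$, and Lemma \ref{L:far}, with
$d=\lceil\epsilon D\rceil\le2\epsilon D$, gives
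$D^nT/5\le C\epsilon D^nT$. This is false for a small fixed $\epsilon$.
Therefore $\delta(\alpha)>(\epsilon D)^n/2$, and $h(\alpha)\le CT/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:approx}]
The upper estimate for $-\log r(\delta,h)$ follows from Lemma \ref{L:far}
with $d=\lceil(2\delta)^{1/n}\rceil$. For the lower estimate, let $C$ be
the constant of Lemma \ref{L:near}. For large $\delta$ and $h$, let $D$
and $T/D$ be the largest powers of $2$ with $CD^n\le\delta$ and
$CT/D\le h$. Lemma \ref{L:near} gives
$$-\log r(\delta,h)\ge\frac{D^{n+1}}5\cdot\frac TD\,,$$
which is at least a constant multiple of $\delta^{1+1/n}h$.
\end{proof}

\begin{thebibliography}{BHKS}
\bibitem[A]{A} F. Amoroso, {\em Polynomials with high multiplicity},
Acta Arith., {\bf 56} (1990), 345--364
\bibitem[BHKS]{BHKS} G. Binyamini, N. Hirata-Kohno, M. Kawashima,
Y. Salant, {\em Counting theorems for algebraic relations},
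arXiv:2604.15189
\bibitem[BG]{BG} E. Bombieri, W. Gubler, {\em Heights in Diophantine
Geometry}, Cambridge University Press, 2006
\bibitem[C]{C} G. V. Chudnovsky, {\em Contributions to the Theory of
Transcendental Numbers}, Amer. Math. Soc., Providence, RI, 1984
\bibitem[CP]{CP} D. Coman, E. A. Poletsky, {\em Transcendence measures
and algebraic growth of entire functions}, Invent. Math., {\bf 170}
(2007), 103--145 (we follow the numbering of the arXiv preprint of March
2004)
\bibitem[G1]{G1} C. Gasbarri, {\em Transcendental Liouville inequalities
on projective varieties}, arXiv:1609.04262
\bibitem[G2]{G2} C. Gasbarri, {\em Rational versus transcendental points
on analytic Riemann surfaces}, Manuscripta Math., {\bf 169} (2022)
\bibitem[H]{H} W. K. Hayman, {\em Meromorphic Functions}, Clarendon
Press, Oxford, 1964
\bibitem[J]{J} E. M. Jabbouri, {\em Sur un crit\`ere pour
l'ind\'ependance alg\'ebrique de P. Philippon}, Approximations
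diophantiennes et nombres transcendants (Luminy, 1990), de Gruyter, 1992,
195--202
\bibitem[K]{K} D. Kleinbock, {\em An ``almost all versus no'' dichotomy
in homogeneous dynamics and Diophantine approximation}, Geom. Dedicata,
{\bf 149} (2010), 205--218
\bibitem[KM]{KM} D. Kleinbock, G. A. Margulis, {\em Flows on homogeneous
spaces and Diophantine approximation on manifolds}, Ann. of Math. (2),
{\bf 148} (1998), 339--360
\bibitem[KPS]{KPS} T. Krick, L. M. Pardo, M. Sombra, {\em Sharp estimates
for the arithmetic Nullstellensatz}, Duke Math. J., {\bf 109} (2001),
521--598
\bibitem[M]{M} S. V. Mikhailov, {\em Transcendence type for almost all
points in real $m$-dimensional space}, Sb. Math., {\bf 198} (2007),
1443--1463
\bibitem[N]{N} Yu. V. Nesterenko, {\em An order function for almost all
numbers}, Mat. Zametki, {\bf 15} (1974), 405--414
\bibitem[P1]{P1} P. Philippon, {\em Crit\`eres pour l'ind\'ependance
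alg\'ebrique}, Publ. Math. IH\'ES, {\bf 64} (1986), 5--52
\bibitem[P2]{P2} P. Philippon, {\em Approximations alg\'ebriques des
points dans les espaces projectifs I}, J. Number Theory, {\bf 81} (2000),
234--253
\bibitem[W]{W} M. Waldschmidt, {\em Diophantine Approximation on Linear
Algebraic Groups}, Springer, 2000
\end{thebibliography}
\end{document}
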